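\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{titlesec}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\titlelabel{\thetitle.\ }
\titleformat*{\section}{\normalsize\bfseries\centering}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}

\title{Quasi-convex null sequences and countable compact\\
quasi-convex sets in abelian topological groups\thanks{{\em Mathematics
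Subject Classification}: Primary 22A05; Secondary 22B05, 43A46, 54H11.
{\em Keywords:} quasi-convex sets, null sequences, maximally almost
periodic groups, Kronecker constant, countable compact spaces.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We prove that three conditions on an arbitrary Hausdorff abelian
topological group $G$ are equivalent:
\begin{itemize}
\item[(i)] there is a sequence $x_n\longrightarrow 0$ in $G$ for which
$\{0\}\cup\{\pm x_n\mid n\in\N\}$ is infinite and quasi-convex;
\item[(ii)] $G$ is maximally almost periodic, and neither
$\{g\mid 2g=0\}$ nor $\{g\mid 3g=0\}$ is sequentially open in $G$;
\item[(iii)] $G$ is maximally almost periodic, and contains a null sequence
whose terms have order at least $4$.
\end{itemize}
This settles problems of Dikranjan and Luk\'acs. The proof rests on a sharp
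criterion for quasi-convexity in terms of Kronecker constants. We also
determine which infinite countable compact spaces occur as quasi-convex
subsets of a given locally compact, or metrizable and maximally almost
periodic, abelian group.
\end{abstract}

\section{Introduction}
\label{sect:intro}

By the bipolar theorem, a closed absolutely convex subset of a locally convex
space can be recovered from the functionals that are bounded by $1$ on it.
Vilenkin's quasi-convex sets are the subsets of an abelian topological group
that can be recovered from its characters in the same way
(cf.~\cite{Vilenkin} and \cite{Banasz}). Compact quasi-convex sets arise in
the study of Mackey topologies on groups (cf.~\cite{ChaMarTar}), but small
ones are hard to produce. If the characters separate points, then finite sets
have finite quasi-convex hulls (cf.~\cite{Aussenhofer}). The hull of a
convergent sequence, on the other hand, can be the whole group
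(cf.~\cite{DikLeo}).

All groups in this paper are abelian and Hausdorff, and $\N=\{0,1,2,\ldots\}$.
We write $\pi\colon\R\to\T=\R/\Z$ for the quotient map, and often omit it
from the notation. The distance from $t\in\T$ to $0$ is $\|t\|$, and
$\T_+=\{t\in\T\mid\|t\|\leq\frac14\}$. The group of continuous characters
$G\to\T$ is denoted by $\widehat G$, and $G$ is {\em maximally almost
periodic} (MAP) if these separate its points. We put
$G[m]=\{g\in G\mid mg=0\}$. The order $o(g)$ of an element may be infinite.

\begin{definition}
The {\em polar} and the {\em quasi-convex hull} of $E\subseteq G$ are
\begin{align}
E^\triangleright=\{\chi\in\widehat G\mid\chi(E)\subseteq\T_+\}
\quad\text{and}\quad
Q_G(E)=\{g\in G\mid \chi(g)\in\T_+\text{ for all }\chi\in E^\triangleright\},
\end{align}
and $E$ is {\em quasi-convex} if $Q_G(E)=E$. A sequence $\{x_n\}$ is
{\em null} if it converges to $0$. It is {\em quasi-convex} (respectively,
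{\em non-trivial}) if $\{0\}\cup\{\pm x_n\mid n\in\N\}$ is quasi-convex
(respectively, infinite).
\end{definition}

\begin{definition}
A subgroup $H$ of $G$ is {\em sequentially open} if every null sequence of
$G$ lies eventually in $H$.
\end{definition}

Explicit non-trivial quasi-convex null sequences in $\R$, $\T$, and the
$p$-adic integers were found in \cite{DikLeo}, \cite{DikGL1}, and
\cite{DikGL2}. From these examples and structure theory, Dikranjan and
Luk\'acs deduced that a locally compact group has no such sequence exactly
when $G[2]$ or $G[3]$ is open (cf.~\cite[Theorem~A]{DikGL2}). In a sequel,
they proved the same for $\omega$-bounded and for totally minimal groups.
With ``sequentially open'' in place of ``open,'' they also proved it for
precompact groups of finite exponent and for minimal groups
(cf.~\cite[Theorems~C--E]{DikGL3}). They asked whether the latter form holds
for every (locally) precompact group (cf.~\cite[Problem~2]{DikGL3}). As far
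as we know, these are the strongest earlier results. Our main theorem needs
no hypothesis on the group.

\begin{Ltheorem}\label{thm:main}
The following are equivalent for an abelian topological group $G$:
\begin{itemize}
\item[\rm(i)] $G$ admits a non-trivial quasi-convex null sequence;
\item[\rm(ii)] $G$ is MAP, and neither $G[2]$ nor $G[3]$ is sequentially open
in $G$;
\item[\rm(iii)] $G$ is MAP, and contains a null sequence all of whose terms
have order at least $4$.
\end{itemize}
\end{Ltheorem}

Locally precompact groups are MAP, so Theorem~\ref{thm:main} gives a positive
answer to the question just quoted. It also answers the three problems of
\cite{DikGL2}. The first asked for other classes of groups that admit a
characterization, and was answered for particular classes in \cite{DikGL3}.
The second asked about countably compact groups. These are precompact, so
they admit no non-trivial quasi-convex null sequence if and only if $G[2]$ or
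$G[3]$ is sequentially open; under Martin's Axiom, the word ``sequentially''
cannot be dropped here (cf.~\cite[Theorem~B]{DikGL3}). The third asked whether
infinite cyclic subgroups of $\T$ admit such sequences, and they do
(Corollary~\ref{cor:classes}).

We derive Theorem~\ref{thm:main} from a more precise statement about
individual sequences. Both are proved in \S\ref{sect:seq}.

\begin{Ltheorem}\label{thm:sub}
A null sequence in a MAP group has a non-trivial quasi-convex subsequence if
and only if infinitely many of its terms have order at least $4$. In that
case, the subsequence can be chosen so that all of its own subsequences are
non-trivial and quasi-convex.
\end{Ltheorem}

Instead of computing hulls in particular groups, we show that quasi-convexity
follows from an interpolation property. For a compact set $Y\subseteq G$ with
$0\in Y$, put
\begin{align}
\kappa(Y)=\sup_\varphi\ \inf_{\chi\in\widehat G}\ \sup_{y\in Y}
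\|\chi(y)-\varphi(y)\|,
\end{align}
where $\varphi$ runs over the continuous maps $Y\to\T$ with $\varphi(0)=0$.
This is a pointed version of the angular Kronecker constant of harmonic
analysis (cf.~\cite{GraHar} and \cite{HarRam}).

\begin{Ltheorem}\label{thm:Kron}
Let $G$ be a MAP group, and let $Y$ be a compact zero-dimensional subset of
$G$ that contains $0$. If $\kappa(Y)<\frac1{16}$, then $Y\cup -Y$ is
quasi-convex in $G$. The conclusion may fail if $\kappa(Y)=\frac1{16}$.
\end{Ltheorem}

Theorem~\ref{thm:Kron} is proved in \S\ref{sect:Kron}. The case
$\kappa(Y)=0$ is close to Pestov's description of the characters of
$C(Y,\T)$ (cf.~\cite{Pestov}). For our purposes it is essential to allow a
positive error, because a sequence of torsion elements never has
$\kappa=0$. As a by-product, every sufficiently lacunary sequence of reals
is quasi-convex (Corollary~\ref{cor:lac}).

The same method reaches beyond null sequences. By a theorem of Mazurkiewicz
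and Sierpi\'nski, every countably infinite compact Hausdorff space $C$ is
homeomorphic to an ordinal space $\omega^\alpha\cdot k+1$, where
$1\leq\alpha<\omega_1$ and $1\leq k<\omega$. The pair $(\alpha,k)$ is
determined by the condition that the derived set $C^{(\alpha)}$ has exactly
$k$ points (cf.~\cite{MazSie}). In \S\ref{sect:count}, we find the pairs
that belong to quasi-convex sets.

\begin{Ltheorem}\label{thm:count}
Let $G$ be a MAP group, $1\leq\alpha<\omega_1$, and $1\leq k<\omega$. Suppose
that $\alpha$ is finite, or that $G$ is metrizable, or that $G$ is locally
compact. Then $G$ has a quasi-convex subset homeomorphic to
$\omega^\alpha\cdot k+1$ if and only if
\begin{itemize}
\item[\rm(a)] $k$ is odd, and neither $G[2]$ nor $G[3]$ is sequentially open;
or
\item[\rm(b)] $k$ is even, $G[2]$ is not sequentially open, and $3G\neq\{0\}$.
\end{itemize}
In particular, an arbitrary MAP group contains a countably infinite compact
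quasi-convex set if and only if $G[2]$ is not sequentially open and
$3G\neq\{0\}$.
\end{Ltheorem}

Thus, once a locally compact group has a single non-trivial quasi-convex null
sequence, it has a quasi-convex copy of every countably infinite compact
space. Moreover, the primes $2$ and $3$ no longer play the same role. The
group $\Z_2\times\Z_3^\omega$ contains a countably infinite compact
quasi-convex set, whereas $\Z_3\times\Z_2^\omega$ does not. For infinite
$\alpha$, some assumption on $G$ is necessary (Example~\ref{ex:free}).

\medskip

Two questions remain open. For the first, Corollary~\ref{cor:lac} and
Example~\ref{ex:three} show that the answer lies between $3$ and $9$.

\begin{problem}
What is the infimum of the numbers $q>1$ such that every sequence of positive
reals with $x_{n+1}\leq x_n/q$ for all $n$ is quasi-convex in $\R$?
\end{problem}

\begin{problem}
For infinite $\alpha$, which MAP groups contain a quasi-convex copy of
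$\omega^\alpha+1$?
\end{problem}

\section{Preliminaries: Elements of small order and interpolation sets}
\label{sect:prel}

This section collects the elementary facts that are used in more than one of
the later proofs. Quasi-convex sets are symmetric and contain $0$. If
$t,2t,\ldots,lt\in\T_+$, then $\|t\|\leq\frac1{4l}$; in particular, $\T_+$
contains no non-zero subgroup. It follows that
\begin{align}\label{eq:kill}
g\in Q_G(E)\ \text{ and }\ \chi(E)=\{0\}\quad\Longrightarrow\quad\chi(g)=0.
\end{align}

We put $\T[\infty]=\T$. If $G$ is MAP and $x\in G$, then the subgroup
$\{\chi(x)\mid\chi\in\widehat G\}$ of $\T$ is annihilated by the same integers
as $x$. Hence, it equals $\T[o(x)]$ if $o(x)$ is finite, and it is dense in
$\T$ otherwise.

A non-empty countable compact Hausdorff space is metrizable and
zero-dimensional, and has an isolated point. Consequently, a countable compact
group is finite. The observation behind part (a) of the next lemma appears in
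\cite[Lemma~3.3]{DikGL2}.

\begin{lemma}\label{lem:small}
Let $C$ be a countable compact quasi-convex subset of $G$.
\begin{itemize}
\item[\rm(a)] If $a\in C\cap(G[2]\cup G[3])$, or if all characters of $G$
vanish at $a$, then $a+C=C$.
\item[\rm(b)] The sets $C\cap G[2]$ and $C\cap G[3]$ are finite.
\item[\rm(c)] For every $c\in C$, the set $(C-c)\cap G[2]$ is finite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The only element of $\T[2]\cup\T[3]$ in $\T_+$ is $0$. Thus, in both
cases, every $\chi\in C^\triangleright$ vanishes at $a$, and so
$\pm a+C\subseteq Q_G(C)=C$.

(b) By (a), both sets are subgroups. They are also countable and compact.

(c) Let $a,b\in(C-c)\cap G[2]$ and $\chi\in C^\triangleright$. Since
$\chi(a),\chi(b)\in\{0,\frac12\}$, the value $\chi(c+a+b)$ is one of
$\chi(c)$, $\chi(c+a)$, and $\chi(c+b)$, and so lies in $\T_+$. Therefore,
$c+a+b\in C$. Hence, $(C-c)\cap G[2]$ is a countable compact group.
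\end{proof}

\begin{lemma}\label{lem:four}
If neither $G[2]$ nor $G[3]$ is sequentially open, then $G$ contains a null
sequence whose terms have order at least $4$.
\end{lemma}

\begin{proof}
Pick null sequences $\{u_n\}$ and $\{v_n\}$ with $2u_n\neq0$ and $3v_n\neq0$
for all $n$. If $u_n$ or $v_n$ has order at least $4$, let $x_n$ be such an
element. Otherwise, $o(u_n)=3$ and $o(v_n)=2$, and $x_n=u_n+v_n$ has order
$6$. The sequence $\{x_n\}$ is null.
\end{proof}

\begin{lemma}\label{lem:LCA}
Every locally compact group $G$ has a metrizable subgroup $H$ such that, for
$p=2$ and $p=3$, if $G[p]$ is not open in $G$, then $H[p]$ is not open in $H$.
In particular, $G[p]$ is open if and only if it is sequentially open.
\end{lemma}

\begin{proof}
By the structure theorem, either $G$ contains a copy of $\R$, which serves as
$H$, or $G$ has a compact open subgroup $K$ (cf.~\cite[24.30]{HewRos}). In the
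latter case, put $X=\widehat K$. Since $K/K[p]$ is dual to $pX$, the subgroup
$G[p]$ is open if and only if $pX$ is finite. Choose a countable subgroup $A$
of $X$ such that, for $p=2,3$, the group $pA$ is infinite whenever $pX$ is.
An embedding of $A$ into a countable divisible group extends to a homomorphism
on $X$. Its image $X'$ is a countable quotient of $X$ that contains a copy of
$A$. The dual $H$ of $X'$ is a compact metrizable subgroup of $K$, and $H[p]$
is not open in $H$ if $pX'$ is infinite. The last assertion follows because
sequentially open subgroups of metrizable groups are open.
\end{proof}

Let $Y$ be a compact zero-dimensional space with a base point $*$. For
subsets of $G$, the base point is always $0$. We denote by $C_0(Y,A)$ the
group of continuous maps from $Y$ to a topological group $A$ that vanish at
$*$. We denote by $\B(Y)$ the family of clopen subsets of $Y$ that miss $*$,
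and by $\one_B$ the indicator function of $B$.

\begin{lemma}\label{lem:atom}
Let $\mu$ be a finitely additive map from $\B(Y)$ to an abelian group.
Suppose that $\mu(B)=0$ or $\mu(B')=0$ whenever $B\cap B'=\emptyset$. Then
either $\mu=0$, or there are $y\in Y$ and a non-zero value $a$ of $\mu$ such
that $\mu(B)=\one_B(y)\,a$ for all $B\in\B(Y)$.
\end{lemma}

\begin{proof}
Suppose that $a=\mu(B_0)\neq0$. For each clopen $B\subseteq Y$, one of
$\mu(B_0\cap B)$ and $\mu(B_0\setminus B)$ is $a$, and the other is $0$. The
clopen sets $B$ with $\mu(B_0\cap B)=a$ therefore form an ultrafilter of
clopen sets. By compactness, they are the clopen neighborhoods of some
$y\in Y$. Finally, $\mu(B\setminus B_0)=0$ for $B\in\B(Y)$, and so
$\mu(B)=\mu(B_0\cap B)=\one_B(y)\,a$.
\end{proof}

\begin{definition}
Let $Y$ be a compact zero-dimensional subset of $G$ that contains $0$. For
finite $m$, we call $Y$ an {\em $m$-interpolation set} if
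$\{\chi_{|Y}\mid\chi\in\widehat G\}=C_0(Y,\T[m])$. We call $Y$ an
{\em $\infty$-interpolation set} if $\kappa(Y)<\frac1{16}$.
\end{definition}

For finite $m$, these are pointed versions of the classical sets of type
$K_m$ (cf.~\cite[Chapter~5]{Rudin}).

\section{Groups that admit a non-trivial quasi-convex null sequence}
\label{sect:seq}

We now prove Theorems~\ref{thm:main} and~\ref{thm:sub}. We use
Theorem~\ref{thm:Kron}, whose proof in \S\ref{sect:Kron} is independent of
this section. There are two steps: symmetrized interpolation sets are
quasi-convex, and interpolation sets can be extracted from null sequences.
For finite $m$, the first step adapts the argument that Dikranjan and Luk\'acs
used for products of cyclic groups (cf.~\cite[Theorem~3.5]{DikGL2}).

\begin{proposition}\label{prop:interp}
Let $G$ be MAP, and $4\leq m\leq\infty$. If $Y$ is an $m$-interpolation set in
$G$, then $Y\cup-Y$ is quasi-convex.
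\end{proposition}

\begin{proof}
For $m=\infty$, this is Theorem~\ref{thm:Kron}. Let $m$ be finite, and put
$l=\lfloor\frac m4\rfloor$, so that $\frac18<\frac lm\leq\frac14$. Let
$g\in Q_G(Y)=Q_G(Y\cup-Y)$. By (\ref{eq:kill}), the formula
$L(\chi_{|Y})=\chi(g)$ defines a homomorphism
$L\colon C_0(Y,\T[m])\to\T[m]$. Put $\mu(B)=L(\frac1m\one_B)$ for
$B\in\B(Y)$.

If $B,B'\in\B(Y)$ are disjoint and $|i|,|j|\leq l$, then
$\frac im\one_B+\frac jm\one_{B'}$ is the restriction of a member of
$Y^\triangleright$. Therefore,
\begin{align}\label{eq:two}
i\mu(B)+j\mu(B')\in\T_+.
\end{align}
Taking $B'=\emptyset$ gives $\|\mu(B)\|\leq\frac1{4l}<\frac2m$, and so
$\mu(B)\in\{0,\pm\frac1m\}$. If both $\mu(B)$ and $\mu(B')$ were non-zero,
then suitable $i,j\in\{\pm l\}$ in (\ref{eq:two}) would give
$\frac{2l}m\in\T_+$, although $\frac14<\frac{2l}m\leq\frac12$. By
Lemma~\ref{lem:atom}, there are $y\in Y$ and $\sigma\in\{0,\pm1\}$ with
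$\mu(B)=\frac\sigma m\one_B(y)$ for all $B$. The maps $\frac1m\one_B$ generate
$C_0(Y,\T[m])$, so $\chi(g)=\sigma\chi(y)$ for every $\chi\in\widehat G$.
Since $G$ is MAP, $g=\sigma y$.
\end{proof}

\begin{definition}
A null sequence has {\em type $m$}, where $3\leq m<\infty$, if all of its
terms have order $m$. It has {\em type $\infty$} if the orders of its terms
tend to infinity (infinite orders being allowed). Put $\varepsilon_m=\frac1m$
for finite $m$, and $\varepsilon_\infty=\frac1{20}$. A null sequence $\{z_n\}$
of type $m$ is {\em thin} if for every finitely supported sequence $\{t_n\}$
in $\T[m]$, there is $\chi\in\widehat G$ such that
\begin{align}\label{eq:thin}
\sum_{n=0}^\infty\|\chi(z_n)-t_n\|<\varepsilon_m.
\end{align}
\end{definition}

A null sequence whose terms have order at least $4$ has a subsequence of type
$m$ for some $4\leq m\leq\infty$. Subsequences of thin sequences are thin. The
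next proof is a gliding hump argument of the kind long used to construct
Kronecker and $\varepsilon$-Kronecker sets (cf.~\cite[Chapter~5]{Rudin},
\cite{GalHer}, and \cite{GraHar}).

\begin{lemma}\label{lem:thin}
In a MAP group, every null sequence $\{x_n\}$ of type $m$, where
$3\leq m\leq\infty$, has a thin subsequence.
\end{lemma}

\begin{proof}
Fix $\delta_n>0$ with $3\sum_n\delta_n<\varepsilon_m$. We construct a
subsequence $\{z_n\}$ and finite sets $F_n\subseteq\widehat G$ such that:
\begin{itemize}
\item[(1)] for each $t\in\T[m]$, some $\theta\in F_n$ satisfies
$\|\theta(z_n)-t\|<\delta_n$;
\item[(2)] $\sum_{j<n}\|\theta(z_j)\|<\delta_n$ for all $\theta\in F_n$;
\item[(3)] $\|\theta(z_n)\|<2^{i-n}\delta_i$ for all $i<n$ and
$\theta\in F_i$.
\end{itemize}
Suppose that $z_i$ and $F_i$ have been chosen for $i<n$. Every subset of
$\T^n$ is totally bounded, so there is a finite set $\Phi\subseteq\widehat G$
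such that each $\psi\in\widehat G$ has some $\phi_\psi\in\Phi$ with
\begin{align}
\sum_{j<n}\|(\psi-\phi_\psi)(z_j)\|<\delta_n.
\end{align}
Let $z_n$ be a term of $\{x_n\}$ that comes after the terms already chosen.
If it is far enough along the sequence, then (3) holds, and
$\|\phi(z_n)\|<\delta_n/2$ for all $\phi\in\Phi$, because the sequence is
null. Since the sequence has type $m$ and $G$ is MAP, we may also require that
there be a finite set $\Psi\subseteq\widehat G$ such that each $t\in\T[m]$ is
at distance less than $\delta_n/2$ from some $\psi(z_n)$ with $\psi\in\Psi$.
Then $F_n=\{\psi-\phi_\psi\mid\psi\in\Psi\}$ satisfies (1) and (2).

Now let $t_n\in\T[m]$, with $t_n=0$ for $n>r$. For $i\leq r$, use (1) to pick
$\theta_i\in F_i$ for the value $t_i$, and put
$\chi=\theta_0+\cdots+\theta_r$. By (1)--(3),
\begin{align}
\sum_{n=0}^\infty\|\chi(z_n)-t_n\|\leq
\sum_{i=0}^r\Bigl(\|\theta_i(z_i)-t_i\|+\sum_{n\neq i}\|\theta_i(z_n)\|\Bigr)
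\leq3\sum_{i=0}^r\delta_i<\varepsilon_m,
\end{align}
which is (\ref{eq:thin}).
\end{proof}

We state the next lemma in the generality required in \S\ref{sect:count}.

\begin{lemma}\label{lem:embed}
Let $\{z_n\}$ be a thin sequence of type $m$ in $G$, where
$3\leq m\leq\infty$. Let $Z$ be a compact zero-dimensional space with base
point $*$, and let $A_n\in\B(Z)$ be sets whose indicator functions generate
the group $C_0(Z,\Z)$. Suppose that each point of $Z$ lies in only finitely
many $A_n$, and that
\begin{align}\label{eq:f}
f\colon Z\to G,\qquad f(y)=\sum_{n=0}^\infty\one_{A_n}(y)\,z_n,
\end{align}
is continuous. Then $f$ is an embedding, $f(*)=0$, the image $f(Z)$ is an
$m$-interpolation set, and $f(Z)\cap-f(Z)=\{0\}$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0(Z,\T[m])$ be locally constant. By the hypothesis on the
sets $A_n$, it is a finite sum $\varphi=\sum_nt_n\one_{A_n}$ with
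$t_n\in\T[m]$. For $\chi$ as in (\ref{eq:thin}),
\begin{align}\label{eq:approx}
\|\chi(f(y))-\varphi(y)\|\leq\sum_{n=0}^\infty\|\chi(z_n)-t_n\|<\varepsilon_m
\quad\text{for all }y\in Z.
\end{align}
If $m$ is finite, then $mf(y)=0$, and (\ref{eq:approx}) forces
$\chi\circ f=\varphi$.

Put $t=\frac1m$ if $m$ is finite, and $t=\frac14$ otherwise. Let $y,y'\in Z$
with $y\neq *$. If $y'\neq y$, then a map $\varphi$ with $\varphi(y)=t$ and
$\varphi(y')=0$ shows that $f(y)\neq f(y')$. If $y'\neq*$, then a map
$\varphi$ with $\varphi(y)=\varphi(y')=t$ shows that $f(y)+f(y')\neq0$. Thus,
$f$ is injective, hence an embedding, and $f(Z)\cap-f(Z)=\{0\}$.

For finite $m$, we have shown that $f(Z)$ is an $m$-interpolation set. For
$m=\infty$, the locally constant maps are uniformly dense in $C_0(Z,\T)$, and
so (\ref{eq:approx}) gives $\kappa(f(Z))\leq\frac1{20}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
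If a subsequence is non-trivial and quasi-convex, then by
Lemma~\ref{lem:small}(b), infinitely many of its terms lie outside
$G[2]\cup G[3]$, that is, have order at least $4$.

Conversely, suppose that infinitely many terms have order at least $4$. By
Lemma~\ref{lem:thin}, there is a thin subsequence $\{z_n\}$ of type $m$ for
some $4\leq m\leq\infty$. Apply Lemma~\ref{lem:embed} to the one-point
compactification $Z=\N\cup\{*\}$ and the sets $A_n=\{n\}$. It shows that
$\{0\}\cup\{z_n\mid n\in\N\}$ is an infinite $m$-interpolation set. By
Proposition~\ref{prop:interp}, $\{z_n\}$ is quasi-convex. The same argument
applies to each subsequence of $\{z_n\}$, because it is thin too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) $\Rightarrow$ (ii): Let $S=\{0\}\cup\{\pm x_n\mid n\in\N\}$ be infinite
and quasi-convex, with $x_n\longrightarrow0$. Then $S$ is compact, and $0$ is
its only non-isolated point. If all characters vanish at $a$, then $a+S=S$ by
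Lemma~\ref{lem:small}(a), and so $a=0$. Thus, $G$ is MAP. By
Lemma~\ref{lem:small}(b), infinitely many $x_n$ lie outside $G[2]\cup G[3]$,
so neither subgroup is sequentially open.

(ii) $\Rightarrow$ (iii) is Lemma~\ref{lem:four}.

(iii) $\Rightarrow$ (i) follows from Theorem~\ref{thm:sub}.
\end{proof}

\begin{corollary}\label{cor:classes}
A metrizable MAP group, or a locally compact group, admits a non-trivial
quasi-convex null sequence if and only if neither $G[2]$ nor $G[3]$ is open.
In particular, every infinite subgroup of $\T$ admits one.
\end{corollary}

\begin{proof}
In both classes, $G[2]$ and $G[3]$ are open as soon as they are sequentially
open (see Lemma~\ref{lem:LCA}), and so Theorem~\ref{thm:main} applies. An
infinite subgroup $G$ of $\T$ is metrizable, MAP, and non-discrete, while
$G[2]$ and $G[3]$ are finite.
\end{proof}

The locally compact case of the corollary is the equivalence
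(i) $\Leftrightarrow$ (ii) of \cite[Theorem~A]{DikGL2}.

\section{Sets with Kronecker constant less than $\boldsymbol{1/16}$}
\label{sect:Kron}

This section is devoted to Theorem~\ref{thm:Kron}. A point of the hull of $Y$
defines a locally additive real function on a subgroup of $C_0(Y,\R)$. We
extend this function to a homomorphism by the monodromy principle. The bound
on $\kappa(Y)$ makes the norm of the extension less than $2$, and integrality
then forces it to be a point evaluation, up to sign.

\begin{lemma}\label{lem:extend}
Let $\Lambda$ be a subgroup of a real normed space $E$ such that every point
of $E$ is at distance less than $\varepsilon$ from $\Lambda$, where
$0<\varepsilon<\frac18$. Put
$\Lambda_0=\{\lambda\in\Lambda\mid\|\lambda\|_E<\frac14\}$, and let
$u\colon\Lambda_0\to[-\frac14,\frac14]$ satisfy
$u(\lambda+\lambda')=u(\lambda)+u(\lambda')$ whenever
$\lambda,\lambda',\lambda+\lambda'\in\Lambda_0$. Then $\Lambda_0$ generates
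$\Lambda$, and $u$ extends to a homomorphism $U\colon\Lambda\to\R$ such that
\begin{align}\label{eq:Lip}
|U(\lambda)|\leq\frac{\|\lambda\|_E}{1-8\varepsilon}
\quad\text{for all }\lambda\in\Lambda.
\end{align}
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, put
$n(\lambda)=\lfloor\|\lambda\|_E/(\frac14-2\varepsilon)\rfloor+1$, and write
$n=n(\lambda)$. Choose $\lambda_i\in\Lambda$ with
$\|\lambda_i-\frac in\lambda\|_E<\varepsilon$, where $\lambda_0=0$ and
$\lambda_n=\lambda$. Then $\|\lambda_i-\lambda_{i-1}\|_E<\frac14$. Thus,
$\lambda$ is a sum of $n(\lambda)$ elements of $\Lambda_0$.

The open balls $W_\lambda$ of radius $\frac18$ with centers
$\lambda\in\Lambda$ cover $E$, and $W_\lambda$ meets $W_\nu$ if and only if
$\lambda-\nu\in\Lambda_0$. Let $\R_d$ denote the reals with the discrete
topology. Glue the spaces $W_\lambda\times\R_d$ together by identifying, for
each $f\in W_\lambda\cap W_\nu$, the point $(f,t)\in W_\lambda\times\R_d$ with
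the point $(f,t+u(\lambda-\nu))\in W_\nu\times\R_d$. This is an equivalence
relation, by the additivity of $u$. The quotient is a covering space of $E$
that is trivial over each $W_\lambda$. Since $E$ is simply connected and
locally path connected, the covering has a continuous section. Over the
connected set $W_\lambda$, the section has the form $f\mapsto(f,t_\lambda)$
for a constant $t_\lambda$, and $t_\nu=t_\lambda+u(\lambda-\nu)$ whenever
$\lambda-\nu\in\Lambda_0$.

Put $U(\lambda)=t_0-t_\lambda$. Then $U(0)=0$, and
$U(\nu+\rho)=U(\nu)+u(\rho)$ for all $\nu\in\Lambda$ and $\rho\in\Lambda_0$.
Since every element of $\Lambda$ is a sum of elements of $\Lambda_0$, it
follows that $U$ is a homomorphism extending $u$. Moreover,
\begin{align}
|U(\lambda)|\leq\frac{n(\lambda)}4\leq
\frac{\|\lambda\|_E}{1-8\varepsilon}+\frac14.
\end{align}
Apply this to $j\lambda$, divide by $j$, and let $j\to\infty$ to obtain
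(\ref{eq:Lip}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Kron}]
Fix $\varepsilon$ with $\kappa(Y)<\varepsilon<\frac1{16}$, and put
$M=(1-8\varepsilon)^{-1}$, so that $M<2$. Equip $E=C_0(Y,\R)$ with the
supremum norm, and consider its subgroup
\begin{align}
\Lambda=\{f\in E\mid\pi\circ f=\chi_{|Y}\text{ for some }\chi\in\widehat G\}.
\end{align}
It contains $C_0(Y,\Z)$. Since $Y$ is compact and zero-dimensional, every
member of $C_0(Y,\T)$ lifts to $E$; in particular, every $\chi_{|Y}$ is of the
form $\pi\circ f$ with $f\in\Lambda$. Given $f\in E$, there is
$\chi\in\widehat G$ with $\|\chi(y)-\pi(f(y))\|<\varepsilon$ for all $y\in Y$.
Then $\chi_{|Y}-\pi\circ f=\pi\circ d$ for some $d\in E$ with
$\|d\|_E<\varepsilon$, and $f+d\in\Lambda$. So every point of $E$ is at
distance less than $\varepsilon$ from $\Lambda$.

Let $g\in Q_G(Y)=Q_G(Y\cup-Y)$. By (\ref{eq:kill}), there is a homomorphism
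$\gamma\colon\Lambda\to\T$ such that $\gamma(f)=\chi(g)$ whenever
$\pi\circ f=\chi_{|Y}$. If $f\in\Lambda_0$, then such a $\chi$ belongs to
$Y^\triangleright$, and so $\gamma(f)=\pi(u(f))$ for a unique
$u(f)\in[-\frac14,\frac14]$. If $f,f',f+f'\in\Lambda_0$, then
$u(f)+u(f')-u(f+f')$ is an integer of absolute value at most $\frac34$, hence
zero. By Lemma~\ref{lem:extend}, $u$ extends to a homomorphism
$U\colon\Lambda\to\R$ with $|U(f)|\leq M\|f\|_E$. Since $\Lambda_0$ generates
$\Lambda$, one has $\pi\circ U=\gamma$.

For $B\in\B(Y)$, put $\mu(B)=U(\one_B)$. This is an integer, because
$\gamma(\one_B)=0$. If $B,B'\in\B(Y)$ are disjoint, then
\begin{align}
|\mu(B)|+|\mu(B')|=\max_\pm|U(\one_B\pm\one_{B'})|\leq M<2.
\end{align}
Thus, $\mu$ takes values in $\{0,\pm1\}$, and Lemma~\ref{lem:atom} applies.
It yields $y\in Y$ and $\sigma\in\{0,\pm1\}$ such that $U(h)=\sigma h(y)$ for
all $h\in C_0(Y,\Z)$.

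Now let $f\in\Lambda$, and let $j$ be a positive integer. By
zero-dimensionality, there is $h\in C_0(Y,\Z)$ with $\|jf-h\|_E\leq1$.
Therefore,
\begin{align}
j\,|U(f)-\sigma f(y)|=|U(jf-h)-\sigma(jf-h)(y)|\leq M+1.
\end{align}
As $j$ is arbitrary, $U(f)=\sigma f(y)$. Applying $\pi$, we find that
$\chi(g)=\chi(\sigma y)$ for all $\chi\in\widehat G$. Hence,
$g=\sigma y\in Y\cup-Y$.

To prove sharpness, let $G=\T^2$, let $\xi$ be irrational, and put
\begin{align}
y=(\xi,0),\qquad y'=(-\xi,\tfrac14),\qquad Y=\{0,y,y'\}.
\end{align}
The pairs $(\chi(y),\chi(y'))$ are dense in the subgroup
$\{(s,t)\mid4(s+t)=0\}$ of $\T^2$. Any point of $\T^2$ can be moved into this
subgroup by changing each coordinate by at most $\frac1{16}$, and so
$\kappa(Y)\leq\frac1{16}$. Let $\chi\in Y^\triangleright$. Then
$\chi(y+y')\in\T[4]$. The value $\frac12$ would require
$\chi(y)=\chi(y')=\pm\frac14$, which is impossible because $\chi(y)$ is a
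multiple of $\xi$. Therefore, $y+y'=(0,\frac14)$ belongs to $Q_G(Y)$, but not
to $Y\cup-Y$. By the first part of the proof, $\kappa(Y)=\frac1{16}$.
\end{proof}

It is known that $\{1/b_n\}$ is quasi-convex in $\T$ if $b_0$ and all the
ratios $b_{n+1}/b_n$ are integers that are at least $8$
(cf.~\cite[Theorem~F]{DikGL3}). With a slightly larger ratio, no arithmetic
condition is needed. The estimate of $\kappa$ below is the classical one for
Hadamard sets (cf.~\cite{GraHar}).

\begin{corollary}\label{cor:lac}
Let $q>9$, and let $\{x_n\}$ be positive reals with $x_{n+1}\leq x_n/q$ for
all $n$. Then $\{x_n\}$ is quasi-convex in $\R$. If also $x_0\leq1/q$, then
$\{\pi(x_n)\}$ is quasi-convex in $\T$.
\end{corollary}

\begin{proof}
By rescaling $\R$, we may assume $x_0\leq1/q$ in both cases. Put $x_{-1}=1$.
Let $t_n\in\T$, with $t_n=0$ for $n>r$. Put $s_n=0$ for $n>r$. For
$n=r,\ldots,0$, choose $s_n\in\R$ such that $\pi(s_nx_n)=t_n$ and
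$|s_n-s_{n+1}|\leq\frac1{2x_n}$. Finally, choose an integer $s$ with
$|s-s_0|\leq\frac12$. For every $n\in\N$,
\begin{align}
\|\pi(sx_n)-t_n\|\leq|s-s_n|\,x_n\leq\sum_{j=-1}^{n-1}\frac{x_n}{2x_j}
\leq\frac1{2(q-1)}<\frac1{16}.
\end{align}
Multiplication by $s$ induces a character of both $\R$ and $\T$, and finitely
supported sequences are uniformly dense among the null sequences in $\T$.
Thus, $\kappa(\{0\}\cup\{x_n\mid n\in\N\})\leq\frac1{2(q-1)}$ in either
group, and Theorem~\ref{thm:Kron} applies.
\end{proof}

\begin{example}\label{ex:three}
If $t,3t\in\T_+$, then $\|t\|\leq\frac1{12}$ or $t=\pm\frac14$. The second
case is excluded if also $10t\in\T_+$. Therefore, $2\in Q_\R(\{1,3,10\})$, and
the sequence $10,3,1,\frac13,\frac19,\ldots$ is not quasi-convex. So
Corollary~\ref{cor:lac} fails for $q=3$.
\end{example}

\section{Quasi-convex sets of the form $\boldsymbol{\omega^\alpha\cdot k+1}$}
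\label{sect:count}

We turn to Theorem~\ref{thm:count}. We first embed countable compact spaces
as interpolation sets. We then show that a $3$-interpolation set, to which
Proposition~\ref{prop:interp} does not apply, still produces a quasi-convex
set after a suitable translation.

\begin{lemma}\label{lem:basis}
Let $Z$ be a countably infinite compact Hausdorff space with base point $*$.
There are $A_n\in\B(Z)$ whose indicator functions generate $C_0(Z,\Z)$, such
that each point lies in only finitely many $A_n$. If
$Z^{(\alpha+1)}=\emptyset$ for a finite $\alpha$, then they can be chosen so
that each point lies in at most $\alpha+1$ of them.
\end{lemma}

\begin{proof}
List $Z\setminus\{*\}$ as $y_0,y_1,\ldots$ without repetition, and let
$\rho(y)$ be the Cantor--Bendixson rank of $y$. Recursively, choose a clopen
neighborhood $A_n$ of $y_n$ so small that:
\begin{itemize}
\item[(1)] $A_n$ misses $*,y_0,\ldots,y_{n-1}$;
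\item[(2)] for each $i<n$, the set $A_n$ is contained in or disjoint from
$A_i$;
\item[(3)] $\rho(y)<\rho(y_n)$ for all $y\in A_n\setminus\{y_n\}$.
\end{itemize}
By (1), each point lies in only finitely many $A_n$. If $i<n$ and $A_i$ meets
$A_n$, then $y_n\in A_i$ by (2), and so $\rho(y_n)<\rho(y_i)$ by (3). This
gives the bound $\alpha+1$.

Let $P_n$ be the partition of $Z$ generated by $A_0,\ldots,A_n$, and put
$P_{-1}=\{Z\}$. By (1) and (2), $P_n$ arises from $P_{n-1}$ by splitting $A_n$
off one piece. By induction, the indicator function of each piece of $P_n$
that misses $*$ is an integer combination of $\one_{A_0},\ldots,\one_{A_n}$.
By (1), any two points are separated by some $P_n$. For $h\in C_0(Z,\Z)$, the
set $\{(y,y')\mid h(y)\neq h(y')\}$ is compact, and so a single $P_n$
separates all pairs in it. Hence, $h$ is constant on the pieces of $P_n$, and
it is an integer combination of $\one_{A_0},\ldots,\one_{A_n}$.
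\end{proof}

\begin{corollary}\label{cor:embed}
Let $\{x_n\}$ be a null sequence of type $m$ in a MAP group $G$, where
$3\leq m\leq\infty$, and let $Z$ be as in Lemma~\ref{lem:basis}. Suppose that
$Z^{(\alpha+1)}=\emptyset$ for a finite $\alpha$, or that $\{x_n\}$ lies in a
metrizable subgroup of $G$. Then there is a homeomorphism, taking $*$ to $0$,
from $Z$ onto an $m$-interpolation set $Y$ in $G$ such that
$Y\subseteq\langle x_n\mid n\in\N\rangle$ and $Y\cap-Y=\{0\}$.
\end{corollary}

\begin{proof}
Take a thin subsequence $\{z_n\}$ (Lemma~\ref{lem:thin}) and sets $A_n$ as in
Lemma~\ref{lem:basis}. By Lemma~\ref{lem:embed}, it suffices to arrange that
the series (\ref{eq:f}) converges uniformly. In the first case, this holds
because $z_n\longrightarrow0$ and the series has at most $\alpha+1$ non-zero
terms at each point. In the second case, fix an invariant compatible metric
$d$ on the subgroup, and pass to a subsequence with $\sum_nd(z_n,0)<\infty$.
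\end{proof}

For $Y\subseteq G$, put $Y^\perp=\{\chi\in\widehat G\mid\chi(Y)=\{0\}\}$.

\begin{proposition}\label{prop:shift}
Let $Y$ be a $3$-interpolation set in a MAP group $G$, and let $c\in G$ have
order $m$, where $4\leq m\leq\infty$. Suppose that
$\{\chi(c)\mid\chi\in Y^\perp\}$ is dense in $\T[m]$. Then the sets $\{0\}$,
$c+Y$, and $-(c+Y)$ are pairwise disjoint, and their union $C$ is
quasi-convex.
\end{proposition}

\begin{proof}
Let $N$ be the intersection of the kernels of the members of $Y^\perp$. Then
$Y\subseteq N$, the group $G/N$ is MAP, and its characters correspond to the
members of $Y^\perp$. By the density assumption, the image $\bar c$ of $c$ in
$G/N$ has order $m$, and $\{0,\bar c\}$ is an $m$-interpolation set. Thus,
$0$, $\bar c$, and $-\bar c$ are distinct, which proves the disjointness. By
Proposition~\ref{prop:interp}, $\{0,\pm\bar c\}$ is quasi-convex in $G/N$.
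Its preimage in $G$ is therefore quasi-convex, and it contains $C$.

Let $g\in Q_G(C)$. After replacing $g$ with $-g$ if necessary, we may write
$g=\sigma c+h$, where $\sigma\in\{0,1\}$ and $h\in N$. Since $h\in N$, the
formula $L(\chi_{|Y})=\chi(h)$ defines a homomorphism
$L\colon C_0(Y,\T[3])\to\T[3]$. Put $\mu(B)=L(-\frac13\one_B)$ for
$B\in\B(Y)$.

Fix $B$, and choose $\chi\in\widehat G$ with $\chi_{|Y}=-\frac13\one_B$. By
adding a member of $Y^\perp$ to $\chi$, we may arrange that $\chi(c)=a$ with
$\frac18<a\leq\frac14$. (For finite $m$, take $a=\lfloor m/4\rfloor/m$.) Then
$\chi(c+Y)\subseteq\{a,a-\frac13\}\subseteq\T_+$, so
$\chi\in C^\triangleright$. Consequently,
\begin{align}\label{eq:shift}
\sigma a+\mu(B)=\chi(g)\in\T_+.
\end{align}

If $\sigma=0$, then (\ref{eq:shift}) gives $\mu=0$. Thus, $L=0$, and $g=h=0$.

If $\sigma=1$, then $\mu$ takes only the values $0$ and $-\frac13$, because
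$a+\frac13\notin\T_+$. It cannot take the value $-\frac13$ on two disjoint
sets, since it would take the value $\frac13$ on their union. By
Lemma~\ref{lem:atom}, there is $y\in Y$ with $\mu(B)=-\frac13\one_B(y)$ for
all $B$ (where $y=0$ if $\mu=0$). Hence, $\chi(h)=\chi(y)$ for all
$\chi\in\widehat G$, and $g=c+y\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
{\em Necessity.} Let $C$ be a quasi-convex copy of $\omega^\alpha\cdot k+1$ in
$G$. It contains a sequence of distinct points $c_n$ that converges to some
$c\in C$. By Lemma~\ref{lem:small}(c), only finitely many of the differences
$c_n-c$ lie in $G[2]$, and so $G[2]$ is not sequentially open. By
Lemma~\ref{lem:small}(b), $3G\neq\{0\}$.

Suppose that $G[3]$ is sequentially open; we must show that $k$ is even. Since
$C\cap G[3]$ is finite and $C$ is metrizable, $0$ is isolated in $C$. By
Lemma~\ref{lem:small}(a), so is every point of $C\cap G[2]$. The involution
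$x\mapsto-x$ of $C$ therefore has only isolated fixed points, and so it acts
freely on $C^{(\alpha)}$. Hence, $k=|C^{(\alpha)}|$ is even.

{\em Sufficiency.} If $G$ is locally compact, let $H$ be the subgroup provided
by Lemma~\ref{lem:LCA}; otherwise, put $H=G$. For $p=2,3$, if $G[p]$ is not
sequentially open in $G$, then $H[p]$ is not sequentially open in $H$.
Moreover, $\alpha$ is finite or $H$ is metrizable, so
Corollary~\ref{cor:embed} applies to null sequences in $H$ and to the spaces
$Z$ below. Under both (a) and (b), $G[2]$ is not sequentially open. We
distinguish two cases.

1. Suppose that $G[3]$ is not sequentially open either. By
Lemma~\ref{lem:four}, $H$ contains a null sequence of type $m$ for some
$4\leq m\leq\infty$. If $k$ is odd, let
$Z=\omega^\alpha\cdot\frac{k+1}2+1$, with a base point in $Z^{(\alpha)}$. If
$k$ is even, let $Z$ be $\omega^\alpha\cdot\frac k2+1$ together with an
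additional isolated base point. Let $Y$ be the copy of $Z$ given by
Corollary~\ref{cor:embed}. By Proposition~\ref{prop:interp}, $C=Y\cup-Y$ is
quasi-convex. Since $Y\cap-Y=\{0\}$, the set
$C^{(\alpha)}=Y^{(\alpha)}\cup-Y^{(\alpha)}$ has exactly $k$ points. Thus, $C$
is homeomorphic to $\omega^\alpha\cdot k+1$.

2. Suppose that $G[3]$ is sequentially open. Then (b) holds, so $k$ is even
and $3G\neq\{0\}$. A null sequence in $H\setminus H[2]$ lies eventually in
$G[3]$, and so $H$ contains a null sequence $\{x_n\}$ of type $3$. There is
also an element $c\in G$ of order $m\geq4$. Indeed, take $b$ with $3b\neq0$,
and put $c=b$ if $o(b)\geq4$, and $c=b+x_0$ if $o(b)=2$.

If $m$ is finite, fix $\psi\in\widehat G$ with $\psi(c)=\frac1m$. The values
$\psi(x_n)$ lie in $\T[3]$ and tend to $0$, so after discarding finitely many
terms, we may assume that they all vanish.

Let $Y$ be the copy of $Z=\omega^\alpha\cdot\frac k2+1$, with any base point,
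given by Corollary~\ref{cor:embed}. If $m$ is finite, then $\psi\in Y^\perp$.
If $m=\infty$, then $3\widehat G\subseteq Y^\perp$, and $3c$ has infinite
order. In both cases, $\{\chi(c)\mid\chi\in Y^\perp\}$ is dense in $\T[m]$. By
Proposition~\ref{prop:shift}, $\{0\}\cup(c+Y)\cup-(c+Y)$ is quasi-convex. It
is the disjoint union of a point and two copies of $Z$, and so it is
homeomorphic to $\omega^\alpha\cdot k+1$.

For the last assertion of the theorem, note that the proof of necessity used
no restriction on $\alpha$ or $G$. For the converse, take $\alpha=1$ and
$k=2$.
\end{proof}

\begin{example}\label{ex:free}
Let $G$ be the free abelian topological group on the space $S=\omega+1$. It is
MAP, it is torsion-free, and it contains a non-trivial null sequence, so
neither $G[2]$ nor $G[3]$ is sequentially open. Every compact subset of $G$
consists of words of bounded length (cf.~\cite[Chapter~7]{ArhTka}). It is
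therefore contained in a continuous image of a finite power of
$S\cup-S\cup\{0\}$, and so has finite Cantor--Bendixson rank. Thus, $G$
contains no copy of $\omega^\omega+1$ at all, and the hypothesis of
Theorem~\ref{thm:count} cannot be omitted for infinite $\alpha$.
\end{example}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ArhTka}
A.~Arhangel'skii and M.~Tkachenko.
{\em Topological groups and related structures}.
Atlantis Press, Paris, 2008.

\bibitem{Aussenhofer}
L.~Aussenhofer.
Contributions to the duality theory of abelian topological groups and to the
theory of nuclear groups.
{\em Dissertationes Math.}, 384, 1999.

\bibitem{Banasz}
W.~Banaszczyk.
{\em Additive subgroups of topological vector spaces}.
Lecture Notes in Mathematics 1466. Springer, Berlin, 1991.

\bibitem{ChaMarTar}
M.~J. Chasco, E.~Mart\'{\i}n-Peinador, and V.~Tarieladze.
On Mackey topology for groups.
{\em Studia Math.}, 132:257--284, 1999.

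\bibitem{DikLeo}
D.~Dikranjan and L.~de~Leo.
Countably infinite quasi-convex sets in some locally compact abelian groups.
{\em Topology Appl.}, 157, 2010.

\bibitem{DikGL1}
D.~Dikranjan and G.~Luk\'acs.
Quasi-convex sequences in the circle and the $3$-adic integers.
arXiv:0811.1966.

\bibitem{DikGL2}
D.~Dikranjan and G.~Luk\'acs.
Locally compact abelian groups admitting non-trivial quasi-convex null
sequences. arXiv:0901.0132. (Numbering follows the preprint.)

\bibitem{DikGL3}
D.~Dikranjan and G.~Luk\'acs.
Compact-like abelian groups without non-trivial quasi-convex null sequences.
arXiv:1007.1927.

\bibitem{GalHer}
J.~Galindo and S.~Hern\'andez.
The concept of boundedness and the Bohr compactification of a MAP abelian
group. {\em Fund. Math.}, 159:195--218, 1999.

\bibitem{GraHar}
C.~C. Graham and K.~E. Hare.
{\em Interpolation and Sidon sets for compact groups}.
Springer, New York, 2013.

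\bibitem{HarRam}
K.~E. Hare and L.~T. Ramsey.
Kronecker constants for finite subsets of integers.
{\em J. Fourier Anal. Appl.}, 18:326--366, 2012.

\bibitem{HewRos}
E.~Hewitt and K.~A. Ross.
{\em Abstract harmonic analysis. Vol.~I}.
Springer, Berlin, 1963.

\bibitem{MazSie}
S.~Mazurkiewicz and W.~Sierpi\'nski.
Contribution \`a la topologie des ensembles d\'enombrables.
{\em Fund. Math.}, 1:17--27, 1920.

\bibitem{Pestov}
V.~Pestov.
Free abelian topological groups and the Pontryagin--van Kampen duality.
{\em Bull. Austral. Math. Soc.}, 52:297--311, 1995.

\bibitem{Rudin}
W.~Rudin.
{\em Fourier analysis on groups}.
Interscience, New York, 1962.

\bibitem{Vilenkin}
N.~Ya. Vilenkin.
The theory of characters of topological Abelian groups with boundedness given.
{\em Izvestiya Akad. Nauk SSSR. Ser. Mat.}, 15:439--462, 1951.

\end{thebibliography}
}

\end{document}
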